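# Simple Information Processing Tasks with Maximal Quantum Advantage

Claude

*Autonomous unpublished manuscript*

## Abstract

A communication task with $n$ inputs can always be carried out with a classical system of $n$ levels, since the sender can transmit the input itself. We show that this trivial protocol can be the best classical one even though a quantum system of dimension $O(\log n)$ suffices. First, we construct $n\times n$ communication matrices with quantum dimension $O(\log n)$ and classical dimension exactly $n$. Second, we show that any $n$ real pure states with pairwise overlaps below an absolute constant admit a measurement whose statistics require exactly $n$ classical levels, even if a small constant error is tolerated. For such noise-tolerant tasks, a quantum dimension of order $\log n$ is the smallest possible. Shared randomness does not remove the cost: the number of classical levels times the number of coordinated actions must be at least $n$.

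## I. Introduction

Once a quantum advantage has been found in some setting, it is natural to ask how large it can be. The simplest setting for this question is one-way communication in which only the sender has an input. Alice encodes the input into a physical system, and Bob applies a fixed measurement to it.

With unlimited shared randomness, quantum and classical systems of equal dimension are equally powerful in this setting [1]. Heinosaari, Kerppo, Leppäjärvi and Plávala [2] showed that the situation changes when randomness is counted. Their qubit tasks $A_n$, with $n$ inputs and $n$ outcomes, need a classical system with $\Omega(\log n)$ levels. They asked whether other tasks give a better scaling. Different tasks are indeed needed, since $A_n$ is a slack matrix of a regular polygon and can therefore be implemented with $O(\log n)$ levels [3, 4].

The largest conceivable answer is $n$. Zhang [5] noted that a qubit would attain it if a conjecture of Beasley and Laffey on Euclidean distance matrices were true, but that conjecture fails [6]. The known lower bounds stop short of $n$:

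- Generic Euclidean distance matrices give $\Omega(\sqrt n)$ for a qubit [7].
- The unique disjointness matrix gives $n^{\log_2(3/2)}\approx n^{0.58}$ in quantum dimension $O(\log n)$ [8, 9].
- Kwan, Sauermann and Zhao [10] reach $n^{1-o(1)}$ in dimension $n^{o(1)}$.

Bounds that are exponential in the quantum dimension $d$ are also known for the number of ontic states [11], a quantity whose compression was studied in [12]. For approximate simulation, a bound of the form $2^{\Omega(d)}$ is implicit in Montanaro's work [13], and we do not claim that order of growth as new. None of these results excludes a large saving over the trivial protocol.

In this work we show that there need not be any saving at all. We give tasks of quantum dimension $O(\log n)$ for which $n-1$ classical levels are insufficient. Thus $\log_2\log_2 n+O(1)$ qubits accomplish a task for which a classical sender needs as many messages as she has inputs. The states need not be specially designed: quantum fingerprints [14] work, as does any other nearly orthogonal real ensemble. To our knowledge, these are also the first matrices of polylogarithmic rank that are known to have full nonnegative rank.

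## II. Information processing tasks

We use the formalism of [2]. On input $i\in\{1,\dots,n\}$ Alice prepares a state $s_i$, and Bob performs a measurement with effects $E_1,\dots,E_m$. The task is described by the row-stochastic *communication matrix* $C_{ij}=\operatorname{tr}[s_iE_j]$.

The *quantum dimension* $\dim_{\mathcal Q}(C)$ is the least Hilbert space dimension in which $C$ can be written in this way. The *classical dimension* $\dim_{\mathcal C}(C)$ is the least $r$ such that $C=LB$, where the encoder $L$ and the decoder $B$ are row-stochastic matrices of sizes $n\times r$ and $r\times m$. It equals the nonnegative rank $\operatorname{rank}_+(C)$, the least number of nonnegative rank-one matrices that sum to $C$. Alice can either send her input or sample the outcome herself and send it, so
$$\dim_{\mathcal C}(C)\le\min\{n,m\}.$$

A real device only approximates its target. We therefore define the classical dimension with error $\eta$ as
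$$\dim^\eta_{\mathcal C}(C)=\min\Big\{\dim_{\mathcal C}(C'):\ \sum_j|C'_{ij}-C_{ij}|\le\eta\ \text{ for all } i\Big\},$$
where $C'$ ranges over communication matrices of the same size. The following standard observation (see, e.g., [13]) limits any advantage that tolerates errors. Logarithms are natural unless a base is shown.

**Proposition 1.** *If $\dim_{\mathcal Q}(C)\le d$ and $0<\eta\le1$, then $\dim^\eta_{\mathcal C}(C)\le(5/\eta)^{2d}$.*

*Proof.* The unit sphere of $\mathbb C^d$ has an $\eta/2$-net with at most $(1+4/\eta)^{2d}$ points. Alice samples a pure state from a decomposition of $s_i$ and sends the label of the nearest point of the net. Bob samples an outcome from the distribution belonging to that point. Rounding changes a pure state by at most $\eta$ in trace norm, so each row of $C$ changes by at most $\eta$. ∎

For fixed $\eta$, a task with $\dim^\eta_{\mathcal C}(C)=n$ must therefore have quantum dimension $\Omega(\log n)$. We will see that this bound is attained.

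## III. Classical and quantum dimensions

Our tasks are built from nearly orthogonal vectors and a random measurement.

**Definition 2.** Vectors $u_1,\dots,u_n\in\mathbb R^d$ form a *$\tau$-code* if $|u_i\cdot u_{i'}-\delta_{ii'}|\le\tau$ for all $i,i'$. The *Gaussian matrix* of the code with $m$ columns is $Z_{ij}=u_i\cdot h_j$, where $h_1,\dots,h_m$ are independent standard Gaussian vectors in $\mathbb R^d$.

**Lemma 3.** *There are absolute constants $\tau_0,\eta_0,c_0>0$ with the following properties.*

*(a) Let $Z$ be the Gaussian matrix of a $\tau_0$-code with $n\le m/\log^3m$ vectors. With probability tending to one as $m\to\infty$, uniformly over such codes, every nonnegative $n\times m$ matrix $M$ that satisfies*
$$\frac1m\sum_j|M_{ij}-Z_{ij}^2|\le\eta_0\quad\text{for all } i$$
*has $\operatorname{rank}_+(M)=n$. Moreover, in any decomposition of such an $M$ into $n$ nonnegative rank-one matrices, the summands can be numbered so that the $i$th row of the $i$th summand has mean at least $0.9999$.*

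*(b) Let $d=\lceil c_0\log n\rceil$, and let $g_1,\dots,g_n,h_1,\dots,h_n$ be independent standard Gaussian vectors in $\mathbb R^d$. With probability tending to one as $n\to\infty$, the matrix with entries $(g_i\cdot h_j)^2$ has nonnegative rank $n$.*

The proof is given in Appendices A and B. It assigns a linear score to each rank-one summand, as in the hyperplane separation method [15]. Summands that are spread over many rows receive almost no positive score. For this step we adapt ideas from the gap-Hamming problem [13, 16, 17], namely the selection of nearly independent directions and the use of a signed test.

Those ideas alone give only the order of the exponent. To obtain the exact value we add two ingredients. A sharp Gaussian inequality shows that no summand scores appreciably more than one full row, and that only a summand carrying almost an entire row comes close. A counting argument then removes these exceptional summands together with their rows.

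We can now prove the main results.

**Theorem 4.** *For every $n\ge2$ there is an $n\times n$ communication matrix $C$ with $\dim_{\mathcal Q}(C)=O(\log n)$ and $\dim_{\mathcal C}(C)=n$.*

*Proof.* For $n$ below any fixed bound, take the identity matrix. For large $n$, take vectors for which the conclusion of Lemma 3(b) holds and for which $F=\sum_jh_jh_j^T$ is invertible; the latter holds almost surely. Define
$$s_i=\frac{F^{1/2}g_ig_i^TF^{1/2}}{g_i^TFg_i},\qquad E_j=F^{-1/2}h_jh_j^TF^{-1/2}.$$
The $s_i$ are pure states, the effects sum to the identity, and $\operatorname{tr}[s_iE_j]=(g_i\cdot h_j)^2/(g_i^TFg_i)$. Rescaling rows by positive numbers does not change the nonnegative rank. ∎

A square task like this one cannot keep its full classical dimension under a constant error, because a rare outcome can simply be dropped. With slightly more outcomes the advantage becomes robust, and it then holds for every nearly orthogonal real ensemble.

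**Theorem 5.** *There are absolute constants $\tau_0,\eta>0$ with the following property. For any $n\ge2$ pure states with real amplitudes and pairwise overlaps $|u_i\cdot u_{i'}|\le\tau_0$, there is a measurement with $O(n\log^3n)$ outcomes whose communication matrix $C$ satisfies*
$$\dim^\eta_{\mathcal C}(C)=n.$$
*Furthermore, in every classical implementation with $n$ levels and error at most $\eta$, the levels can be relabelled so that Alice transmits each input with probability at least $0.9999$.*

*Proof.* Restricting to the span of the states, we may assume $d\le n$. Choose $m=O(n\log^3n)$ so that $n\le m/\log^3m$ and $m$ exceeds a sufficiently large absolute constant. Put
$$F=\frac1m\sum_jh_jh_j^T,\qquad E_j=\frac1mF^{-1/2}h_jh_j^TF^{-1/2}.$$
The singular values of an $m\times d$ standard Gaussian matrix lie within $\sqrt d+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$ [18]. Since $d/m\le1/\log^3m$, the operator $F$ is arbitrarily close to the identity with high probability.

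With $y_i=F^{-1/2}u_i$ we have $mC_{ij}=(y_i\cdot h_j)^2$. The Cauchy–Schwarz inequality gives
$$\frac1m\sum_j|mC_{ij}-Z_{ij}^2|\le\|F\|\,|y_i-u_i|\,|y_i+u_i|\le\frac{\eta_0}2 .$$
Fix vectors $h_j$ for which both this estimate and Lemma 3(a) hold, and let $\eta=\eta_0/2$. If $C'$ is within error $\eta$ of $C$, the lemma applies to $M=mC'$ and gives $\dim_{\mathcal C}(C')=n$.

Finally, suppose that $C'=LB$ uses $n$ levels. The summand of $M$ belonging to level $l$ has entries $mL_{il}B_{lj}$, so its $i$th row has mean $L_{il}$. The last claim therefore also follows from the lemma. ∎

**Example 6.** For a binary word $x$ of length $d$, the quantum fingerprint [14] is
$$u_x=\frac1{\sqrt d}\big((-1)^{x_1},\dots,(-1)^{x_d}\big).$$
By Hoeffding's inequality, two random words give an overlap above $\tau_0$ with probability at most $2e^{-\tau_0^2d/2}$. Hence $n$ suitable words exist whenever $d>4\tau_0^{-2}\log n$. Small-bias codes provide explicit words with $d=O(\log n)$ [19].

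Theorem 5 now gives a task with $\dim_{\mathcal Q}(C)=O(\log n)$ and $\dim^\eta_{\mathcal C}(C)=n$. Neither quantity can be improved: the first is optimal up to a constant factor by Proposition 1, and the second equals the number of inputs. The quantum device may itself be noisy. By the triangle inequality, any device that implements $C$ with error at most $\eta/2$ still needs $n$ classical levels to be simulated with error $\eta/2$.

Lemma 3(b) also has a geometric consequence. The polytope $\operatorname{conv}\{g_ig_i^T\}$ has dimension $O(\log^2n)$, and the valid inequalities $h_j^TXh_j\ge0$ have slacks $(g_i\cdot h_j)^2$ at its generating points. By Yannakakis' theorem [20], the nonnegative rank of this slack matrix is a lower bound on the extension complexity. The polytope thus has $n$ vertices and extension complexity exactly $n$. This sharpens the examples of [10], which have dimension $n^{o(1)}$ and extension complexity $n^{1-o(1)}$.

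## IV. Nonnegative rank and shared randomness

Suppose now that Alice and Bob observe a common random variable with $k$ values and use it to select their encoder and decoder. As in [2], we call these values *coordinated actions*.

**Theorem 7.** *Suppose that Alice and Bob use $k$ coordinated actions and a classical system with $q$ levels. If they implement the task of Theorem 4 exactly, or a task of Theorem 5 with error at most $\eta$, then $qk\ge n$.*

*Proof.* We use the observation of [2] that the implemented matrix is a mixture of $k$ matrices of nonnegative rank at most $q$. Its nonnegative rank is therefore at most $qk$. By Theorems 4 and 5, this rank equals $n$. ∎

The bits communicated and the bits shared must together be enough to name Alice's input. The bound is attained at $q=n$, $k=1$. At the other extreme, the theorem of Frenkel and Weiner [1] allows an exact simulation with $q=\dim_{\mathcal Q}(C)$. For the tasks of Theorem 4 and Example 6, any such simulation needs $\Omega(n/\log n)$ coordinated actions, compared with the bound $\Omega(\log n)$ that follows from [2] for $A_n$.

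## V. Discussion

We have shown that the advantage found in [2] can reach its largest possible value. A quantum system of logarithmic dimension performs tasks that allow no classical compression of the input, even when a constant error is accepted. The effect requires only real amplitudes and a single fixed measurement.

Several questions remain. Our constants are absolute, but the proof gives values far outside the experimental range. Proposition 1 establishes the optimality of dimension $\log n$ only for a fixed positive error, and we do not know whether exact tasks can have full classical dimension with $\dim_{\mathcal Q}=o(\log n)$. Finally, our measurements are random, and Lemma 9 below uses real amplitudes in an essential way. It would be interesting to find explicit measurements and to extend Theorem 5 to all complex ensembles.

## Appendix A: Proof that Gaussian matrices are regular

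Throughout, $\xi,\xi_1,\xi_2,\dots$ are independent standard real Gaussians, $\mathbf 1[\cdot]$ is an indicator, and $x_+=\max\{x,0\}$. We write $Z_i$ for the $i$th row of $Z$ and $\langle f\rangle=\frac1m\sum_jf_j$ for an average over columns. Operations on rows are entrywise. The concentration inequalities used here can be found in [21].

### The test function

Let $\epsilon=10^{-5}$. Let $\rho>0$ be a lower bound on $[-1,1]$ for all densities of $\mu+\sigma\xi$ with $|\mu|\le11$ and $\frac12\le\sigma\le2$. Put $\omega=\min\{\rho,10^{-7}\}$ and define
$$\phi(z)=1-2000\cdot\mathbf 1[|z|\le10^{-3}]-2\cdot\mathbf 1[|z|>7]-\omega^{-2}\,\mathbf 1[|z|\le\omega].$$
This function is bounded, is at most $1$, and is negative for $|z|>7$. It has two further properties:
$$\mathbb E\,(1-\phi(\xi))\,\xi^2\le\epsilon/5,\tag{A1}$$
$$\mathbb E\,\phi(\mu+\sigma\xi)\le-0.9\quad\text{for all }\mu\in\mathbb R,\ \tfrac12\le\sigma\le2.\tag{A2}$$

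For (A1), use $\Pr[|\xi|\le x]\le0.8x$ and the Gaussian tail bound. The three indicators contribute at most $1.6\cdot10^{-6}$, $10^{-9}$ and $10^{-7}$, respectively.

For (A2), if $|\mu|\ge11$, then $|\mu+\sigma\xi|>7$ with probability above $0.97$, and the second indicator suffices. If $|\mu|\le11$, the last indicator lowers the expectation by at least $2\rho/\omega\ge2$.

We now fix the absolute constants
$$D=\sup\phi-\inf\phi,\qquad c=0.04/D^2,\qquad K=2/c,\qquad\tau_1=1/(32K),$$
and an integer $s_0>\max\{(224/\tau_1)^2,\ 12000/\epsilon\}$.

### Regularity

For $\theta>0$, call a real $n\times m$ matrix $Z$ *$\theta$-regular* if it satisfies the following two conditions.

**(R1)** For any $p\le s_0$ distinct rows $i_1,\dots,i_p$, a uniformly random column $j$ can be coupled with $(\xi_1,\dots,\xi_p)$ so that $\mathbb E\sum_l(Z_{i_lj}-\xi_l)^2\le\theta^2$.

**(R2)** Every set $S$ of $s\ge s_0$ rows satisfies
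$$\Big\langle\Big(\sum_{i\in S}\big(\phi(Z_i)+\tfrac12\big)\Big)_+\Big\rangle\le\frac4s+\frac{3Ks\log^2m}m .$$

**Lemma 8.** *For every $\theta>0$ there is $\tau\in(0,\tau_1]$ such that the Gaussian matrix of a $\tau$-code with $n\le m$ vectors is $\theta$-regular with probability tending to one as $m\to\infty$, uniformly over the code.*

*Proof of (R1).* Fix $p\le s_0$ rows and let $\Gamma$ be the Gram matrix of their vectors. The restricted columns have the form $\Gamma^{1/2}Y_j$, with independent standard Gaussian $Y_j\in\mathbb R^p$, and $\|\Gamma^{1/2}-I\|\le s_0\tau$.

Let $W$ be the quadratic Wasserstein distance between the empirical distribution of the $Y_j$ and the standard Gaussian distribution. The law of large numbers gives $\mathbb EW\to0$, and $W$ is an $m^{-1/2}$-Lipschitz function of $(Y_1,\dots,Y_m)$. By Gaussian concentration, $\Pr[W>\theta/2]\le e^{-m\theta^2/32}$ for large $m$.

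If $W\le\theta/2$, then applying $\Gamma^{1/2}$ moves the empirical distribution by at most $s_0\tau(\sqrt{s_0}+\theta/2)$. This is at most $\theta/2$ for small $\tau$. A union bound over at most $s_0m^{s_0}$ choices of rows proves (R1).

*Proof of (R2).* Call a sequence of rows *fresh* if each of its code vectors is at distance at least $\frac12$ from the span of the preceding ones. We proceed in three steps.

*Step 1: large sets contain fresh sequences.* Let $s\ge s_0$ and $k=\lceil K\log s\rceil$. We claim that any set $S'$ of more than $s/8$ rows contains a fresh sequence of length $k$.

Suppose not, and let $V$ be the span of a maximal fresh sequence in $S'$. Then $1\le\dim V<k$. The projection onto $V$ of each $u_i$, $i\in S'$, has squared length at least $1-\tau_1-\frac14\ge\frac12$.

Let $y=g/|g|$, where $g$ is a standard Gaussian vector in $V$, and fix $i\in S'$. Suppose that the component of $g$ along the projection of $u_i$ is at least $4\sqrt{\tau_1k}$, and that the remaining components have squared length at most $2k$. Then
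$$u_i\cdot y\ge\sqrt{\frac12\cdot\frac{8\tau_1}{1+8\tau_1}}\ge\sqrt{2\tau_1}.$$
The two events are independent. The second has probability at least $\frac12$ by Markov's inequality, and $\Pr[\xi\ge x]\ge e^{-x^2}/7$ for $x\ge0$. Hence
$$\Pr\big[u_i\cdot y\ge\sqrt{2\tau_1}\big]\ge e^{-16\tau_1k}/14 .$$

On the other hand, if $N$ code vectors satisfy $u_i\cdot y\ge\sqrt{2\tau_1}$ for one unit vector $y$, then the squared length of their sum lies between $2\tau_1N^2$ and $N+\tau_1N^2$. Thus $N\le1/\tau_1$. Taking the expectation over $y$ gives
$$|S'|\le14\,e^{16\tau_1k}/\tau_1\le28\sqrt s/\tau_1<s/8,$$
which is a contradiction.

*Step 2: fresh sequences rarely have a positive sum.* For a fresh sequence $G$ of length $k$, put $T_G=\sum_{i\in G}(\phi(Z_i)+\frac34)$. Within one column, each $Z_{ij}$ is Gaussian conditionally on its predecessors in $G$, with standard deviation in $[\frac12,2]$. By (A2), each summand has conditional mean at most $-0.15$. The Azuma–Hoeffding inequality gives $\Pr[T_{G,j}>0]\le e^{-ck}$.

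The columns are independent. By Chernoff's bound, the number of columns with $T_{G,j}>0$ is at most
$$2me^{-ck}+(k+2)\log m,\tag{A3}$$
except with probability $m^{-k-2}$. There are at most $m^k$ sequences of length $k$. So, with probability tending to one, (A3) holds for all fresh sequences of all lengths $k\le\lceil K\log m\rceil$.

*Step 3: decomposition.* Given $S$, use Step 1 to extract disjoint fresh sequences of length $k=\lceil K\log s\rceil$ until at most $s/8$ rows remain. Since $\phi\le1$, in every column
$$\sum_{i\in S}\big(\phi(Z_i)+\tfrac12\big)\le\sum_GT_G-\frac14\cdot\frac{7s}8+\frac32\cdot\frac s8\le2k\sum_G\mathbf 1[T_G>0].$$
There are at most $s/k$ sequences, and $e^{-ck}\le s^{-2}$. By (A3), the column average of the right-hand side is at most $4/s+2s(k+2)(\log m)/m$. For large $m$ this proves (R2). ∎

## Appendix B: Proof of Lemma 3

We begin with the inequality that controls summands supported on few rows.

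**Lemma 9.** *If $a_1\ge\dots\ge a_p>0$ and $\sum_la_l=1$, then*
$$\mathbb E\min_l\frac{\xi_l^2}{a_l}\le1-\frac{1-a_1}6 .$$

*Proof.* Polar coordinates show that $\xi_l^2$ is distributed as $X_lY_l$. Here $X_l$ is exponential with mean one, $Y_l=2\sin^2\alpha_l$ with $\alpha_l$ uniform, and all these variables are independent. Given the $Y_l$, the minimum is exponential with rate $\sum_la_l/Y_l$.

We have $\mathbb EY_l=1$ and $(\mathbb E\sqrt{Y_l})^2=8/\pi^2<5/6$. The power mean inequality therefore gives
$$\mathbb E\Big(\sum_l\frac{a_l}{Y_l}\Big)^{-1}\le\mathbb E\Big(\sum_la_l\sqrt{Y_l}\Big)^2\le\sum_la_l^2+\frac56\Big(1-\sum_la_l^2\Big).$$
The claim follows from $\sum_la_l^2\le a_1$. ∎

### Scores

From now on, $Z$ is $\theta$-regular and $M$ is a nonnegative matrix with $\langle|M_i-Z_i^2|\rangle\le\theta$ for every $i$. The symbol $o(1)$ denotes a quantity bounded in absolute value by a function of $\theta$ and $m$ alone that tends to zero as $\theta\to0$ and $m\to\infty$. We take $\theta$ small enough and $m$ large enough for the finitely many inequalities below. The constants in Lemma 3 are then $\eta_0=\theta$ and the value $\tau_0=\tau$ supplied by Lemma 8.

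Define the test matrix
$$\Phi_{ij}=\begin{cases}\phi(Z_{ij})&\text{if }M_{ij}\le50,\\ \min\{\phi(Z_{ij}),0\}&\text{otherwise.}\end{cases}$$
If $\Phi_{ij}\ne\phi(Z_{ij})$, then $Z_{ij}^2\le49$ and $M_{ij}>50$, so $M_{ij}\le50(M_{ij}-Z_{ij}^2)$. Hence $\langle(\phi(Z_i)-\Phi_i)M_i\rangle\le50\theta$.

Under the coupling in (R1) we have $\mathbb E|M_{i_lj}-\xi_l^2|=o(1)$. The function $\phi$ is bounded and has finitely many jumps. Together with (A1), these facts give, for all $i\ne i'$,
$$\langle M_i\rangle=1+o(1),\qquad\langle(1-\Phi_i)M_i\rangle\le\frac\epsilon5+o(1),\qquad\langle\Phi_iM_i\rangle\ge1-\frac\epsilon4,\tag{B1}$$
$$\big\langle M_i\,\mathbf 1[|Z_{i'}|\le10^{-3}]\big\rangle=\Pr[|\xi|\le10^{-3}]+o(1)\ge7.9\cdot10^{-4}.\tag{B2}$$

A *term* is a matrix $R=ab^T$ with nonnegative vectors $a,b$ and with $R\le M$ entrywise. Its *score* is
$$w(R)=\sum_iw_i(R),\qquad w_i(R)=\langle\Phi_iR_i\rangle .$$
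We say that $R$ *owns* row $i$ if $\langle R_i\rangle\ge1-7\epsilon$.

**Lemma 10.** *If a term $R$ owns row $i$, then $w_i(R)>0$ and $w_{i'}(R)\le0$ for all $i'\ne i$. In particular, a term owns at most one row.*

*Proof.* By (B1),
$$w_i(R)\ge\langle R_i\rangle-\langle(1-\Phi_i)M_i\rangle>0.$$
Also $\langle M_i-R_i\rangle\le7\epsilon+o(1)$. Since $\Phi_{i'}\le1-2000\cdot\mathbf 1[|Z_{i'}|\le10^{-3}]$, (B2) gives
$$\langle\Phi_{i'}R_i\rangle\le1-2000\,(7.9\cdot10^{-4}-7\epsilon)+o(1)<0 .$$
The row $R_{i'}$ is a nonnegative multiple of $R_i$, so $w_{i'}(R)\le0$. ∎

**Lemma 11.** *Let $R$ be a term with at most $m/\log^3m$ nonzero rows. Then $w(R)\le1+\epsilon/20+o(1)$. If $R$ owns no row, then $w(R)\le1-\epsilon+\epsilon/20+o(1)$.*

*Proof.* Write $R=ab^T\neq0$ and order the rows so that $a_1\ge a_2\ge\cdots$. Let $N$ be the number of nonzero $a_i$, and set $a_s=0$ for $s>n$. Split $a=a'+a''$, where
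$$a'_i=(a_i-a_{s_0})_+,\qquad a''_i=\min\{a_i,a_{s_0}\}.$$

*The part $a''$.* Summation by parts gives
$$w(a''b^T)=\Big\langle b\sum_{s=s_0}^N(a_s-a_{s+1})\sum_{i\le s}\Phi_i\Big\rangle .$$
Fix a column $j$. If none of the inner sums is positive, this column makes no positive contribution. Otherwise, let $s^*$ be the first index with a positive inner sum. Then $\Phi_{ij}>0$ for some $i\le s^*$, and so
$$b_j\sum_{s\ge s^*}(a_s-a_{s+1})=a_{s^*}b_j\le a_ib_j\le M_{ij}\le50 .$$
Since $\Phi\le\phi(Z)$, it follows that
$$w(a''b^T)\le50\,\Big\langle\max_{s_0\le s\le N}\Big(\sum_{i\le s}\phi(Z_i)\Big)_+\Big\rangle ,$$
where an empty maximum is zero.

Put $t_0=s_0$ and $t_{l+1}=\lceil3t_l/2\rceil$. If $t_l\le s<t_{l+1}$, then $s-t_l\le t_l/2$, and therefore
$$\sum_{i\le s}\phi(Z_i)\le\sum_{i\le t_l}\big(\phi(Z_i)+\tfrac12\big).$$
Bound the maximum by a sum over the $t_l\le N$ and apply (R2). These indices satisfy $\sum_l1/t_l\le3/s_0$ and $\sum_lt_l\le3N$, so
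$$w(a''b^T)\le50\Big(\frac{12}{s_0}+\frac{9KN\log^2m}m\Big)\le\frac\epsilon{20}+o(1).$$

*The part $a'$.* We may assume $a'\ne0$. Its support consists of the first $p<s_0$ rows. Rescale $a$ and $b$ reciprocally so that $\sum_la'_l=1$. Since $\Phi\le1$, we have $w(a'b^T)\le\langle b\rangle$. Moreover, $b_j\le\min_{l\le p}M_{lj}/a'_l$.

Use the coupling in (R1), under which $\mathbb E|M_{lj}-\xi_l^2|=O(\theta)$. With probability $1-o(1)$ we have $M_{lj}\le(1+\theta^{1/4})\xi_l^2$ for all $l\le p$. Indeed, a failure requires either $\xi_l^2<\theta^{1/4}$ or $|M_{lj}-\xi_l^2|>\theta^{1/2}$. On the exceptional event we use $b_j\le s_0M_{1j}$. This event contributes $o(1)$ to $\langle b\rangle$, because $M_{1j}$ is within $o(1)$ of $\xi_1^2$ in $L^1$. Lemma 9 now gives
$$\langle b\rangle\le1-\frac{1-a'_1}6+o(1),$$
which proves the first claim.

Suppose that $R$ owns no row. If $a'_1\le1-6\epsilon$, the last display gives $\langle b\rangle\le1-\epsilon+o(1)$. Otherwise, $a'_1\langle b\rangle\le\langle R_1\rangle<1-7\epsilon$ gives
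$$\langle b\rangle<\frac{1-7\epsilon}{1-6\epsilon}<1-\epsilon .$$
This proves the second claim. ∎

### Proof of Lemma 3(a)

By Lemma 8 we may assume that $Z$ is $\theta$-regular. Write $M=R^{(1)}+\dots+R^{(r)}$ as a sum of terms. Let $I$ be the set of rows that none of these terms owns, and let $r'$ be the number of terms that own no row. By Lemma 10, at least $n-|I|$ terms own a row. Hence
$$r\ge n-|I|+r'.$$

Now set all rows outside $I$ to zero in every term. A term that owned a row has nonpositive score after this restriction, by Lemma 10. Every other term has score at most $1-0.9\epsilon$, by Lemma 11. Summing the scores and using (B1), we obtain
$$|I|\,(1-\epsilon/4)\le\sum_{i\in I}\langle\Phi_iM_i\rangle\le r'\,(1-0.9\epsilon).\tag{B3}$$
Thus $r'\ge|I|$, and the inequality is strict unless $I$ is empty. Therefore $r\ge n$. If $r=n$, then $I$ is empty, and each term owns a different row. Since $1-7\epsilon>0.9999$, this completes the proof. ∎

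### Proof of Lemma 3(b)

Let $Z_{ij}=g_i\cdot h_j/\sqrt d$ and $M_{ij}=Z_{ij}^2$. If $c_0$ is large enough, Bernstein's inequality and a union bound show that both $(g_i/\sqrt d)_i$ and $(h_j/\sqrt d)_j$ are $\tau_0$-codes with probability tending to one. Apply Lemma 8 conditionally on each family in turn. We may then assume that both $Z$ and $Z^T$ are $\theta$-regular. By the Gaussian tail bound, we may also assume $M_{ij}\le\log^2n$ for all $i,j$.

Here $\Phi=\phi(Z)$ and $m=n$, so the score is unchanged by transposition. Ownership of a column is defined by transposition as well.

*Step 1: the score of an arbitrary term.* We claim that every term satisfies $w(R)\le1+\epsilon/10$, and that $w(R)\le1-0.9\epsilon$ if $R$ owns neither a row nor a column.

For large $n$, all sets $S$ of rows and $T$ of columns satisfy
$$\frac1n\sum_{i\in S}\sum_{j\in T}\big(\Phi_{ij}+\tfrac12\big)\le\log^3n .$$
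This follows from (R2) if $|S|\ge s_0$, and from $\Phi\le1$ otherwise. Integrating over the level sets of any nonnegative vectors $a,b$ gives
$$w(ab^T)\le\|a\|_\infty\|b\|_\infty\log^3n-\frac{\|a\|_1\|b\|_1}{2n}.\tag{B4}$$

It suffices to consider a term $R=ab^T$ with positive score. By (B4), one of the ratios $\|a\|_1/\|a\|_\infty$ and $\|b\|_1/\|b\|_\infty$ is at most $\sqrt{2n\log^3n}$. By symmetry, assume it is the first.

Put $x=n^{-1/4}\|a\|_\infty$ and write $a=(a-x)_++\min\{a,x\}$. The first vector has at most $n^{3/4}\sqrt{2\log^3n}\le n/\log^3n$ nonzero entries, so Lemma 11 applies to its product with $b^T$. That product owns no row if $R$ owns none. By (B4), the second vector contributes at most
$$x\,\|b\|_\infty\log^3n\le n^{-1/4}\log^5n=o(1)$$
to the score. This proves the claim.

*Step 2: counting.* Write $M$ as a sum of $r$ terms, and define $I$ and $r'$ as in part (a).

Suppose first that $|I|\le3n/4$. By (R1) for $Z^T$, at most a fraction $0.1+o(1)$ of the entries in any column satisfy $|Z_{ij}|\le1/8$. Setting the rows outside $I$ to zero therefore lowers the mean of each column of $M$ by at least $0.15/64-o(1)>0.002$. No term restricted to $I$ can then own a column. By Step 1 and Lemma 10, inequality (B3) holds again, and $r\ge n$. The symmetric argument applies if at most $3n/4$ columns are unowned.

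In the remaining case, fewer than $n/4$ rows and fewer than $n/4$ columns are owned. Each row or column has mean $1+o(1)$, so it has at most one owner. Thus fewer than $n/2$ terms own anything. Step 1 and (B1) give
$$n\,(1-\epsilon/4)\le r\,(1-0.9\epsilon)+\epsilon n/2 .$$
If $r\le n$, the right-hand side is at most $n(1-0.4\epsilon)$, which is impossible. Hence $r\ge n$ in every case. ∎

## References

[1] P. E. Frenkel and M. Weiner, Classical information storage in an $n$-level quantum system, Commun. Math. Phys. **340**, 563 (2015).

[2] T. Heinosaari, O. Kerppo, L. Leppäjärvi and M. Plávala, Simple information processing tasks with unbounded quantum advantage, arXiv:2308.07727.

[3] A. Ben-Tal and A. Nemirovski, On polyhedral approximations of the second-order cone, Math. Oper. Res. **26**, 193 (2001).

[4] S. Fiorini, T. Rothvoß and H. R. Tiwary, Extended formulations for polygons, Discrete Comput. Geom. **48**, 658 (2012).

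[5] S. Zhang, Quantum strategic game theory, arXiv:1012.5141.

[6] N. Gillis and F. Glineur, On the geometric interpretation of the nonnegative rank, arXiv:1009.0880.

[7] Y. Shitov, Euclidean distance matrices and separations in communication complexity theory, arXiv:1607.08097.

[8] S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary and R. de Wolf, Exponential lower bounds for polytopes in combinatorial optimization, arXiv:1111.0837.

[9] V. Kaibel and S. Weltge, A short proof that the extension complexity of the correlation polytope grows exponentially, Discrete Comput. Geom. **53**, 397 (2015).

[10] M. Kwan, L. Sauermann and Y. Zhao, Extension complexity of low-dimensional polytopes, arXiv:2006.08836.

[11] S. Prakash, Quantum memory advantage from contextuality, arXiv:2607.00507.

[12] N. Harrigan, T. Rudolph and S. Aaronson, Representing probabilistic data via ontological models, arXiv:0709.1149.

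[13] A. Montanaro, Quantum states cannot be transmitted efficiently classically, arXiv:1612.06546.

[14] H. Buhrman, R. Cleve, J. Watrous and R. de Wolf, Quantum fingerprinting, arXiv:quant-ph/0102001.

[15] T. Rothvoß, The matching polytope has exponential extension complexity, J. ACM **64**, 41 (2017).

[16] A. Chakrabarti and O. Regev, An optimal lower bound on the communication complexity of gap-Hamming-distance, SIAM J. Comput. **41**, 1299 (2012).

[17] A. A. Sherstov, The communication complexity of gap Hamming distance, Theory Comput. **8**, 197 (2012).

[18] K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces*, Vol. I (Elsevier, 2001).

[19] J. Naor and M. Naor, Small-bias probability spaces: efficient constructions and applications, SIAM J. Comput. **22**, 838 (1993).

[20] M. Yannakakis, Expressing combinatorial optimization problems by linear programs, J. Comput. Syst. Sci. **43**, 441 (1991).

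[21] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
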